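\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{result*}{Main Result}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\repair}{\textsc{Repair}}

\title{Beating Lookahead For Approximating Optimal\\ Multi-Unit Auctions with Correlated Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has $k$ identical items and faces $n$ unit-demand buyers whose values are arbitrarily correlated. The seller can query the probability of any profile of values, and wants a polynomial-time truthful auction that approximates the revenue of the best truthful auction.

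\smallskip
Ronen (2001) showed that the \emph{lookahead} auction, which is VCG with personalized reserve prices computed from the other bids, is a $1/2$-approximation. For a single item, the factor was later raised to $e/(e+1)\approx 0.731$ by solving a linear program over the few highest bidders. With $k$ items this program has size exponential in $k$, and no polynomial-time auction was known to beat $1/2$.

\smallskip
We give a polynomial-time $(e/(e+1)-\eps)$-approximation for any number of items, and a $(1-\eps)$-approximation when $n=O(k)$. The auction evaluates a near-optimal solution of the exponential-size program only at the submitted bids, and it is exactly truthful and feasible. For every $k$, the factor $e/(e+1)$ is the best possible for lookahead auctions of any depth. We also beat $1/2$ under every matroid constraint.
\end{abstract}

\newpage

\section{Introduction}

Personalized reserve prices are the standard way to raise the revenue of the Vickrey-Clarke-Groves (VCG) mechanism. For independent buyers with regular distributions, they bring it within a constant factor of Myerson's optimal auction~\cite{Mye81,HR09}. Bids are often correlated, however, and this has motivated algorithms that make no assumption on the joint distribution. Roughgarden and Wang~\cite{RW16} gave a $1/2$-approximation to the best vector of reserve prices. This was improved to $0.684$ for one item by Derakhshan, Golrezaei, and Paes Leme~\cite{DGP19}, and to $0.63$ for any number of items by Derakhshan, Pennock, and Slivkins~\cite{DPS20}.

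These guarantees are relative to the best \emph{fixed} reserve prices. Under correlation, this benchmark can be a vanishing fraction of the revenue that is available. Suppose that for $i=1,\dots,m$, with probability proportional to $2^{-i}$, one buyer has value $2^i$ and another has value $i/m$. Fixed reserves earn $O(1)$, while reading the first buyer's reserve off the second buyer's bid earns $\Omega(m)$. In this paper we keep the market of~\cite{DPS20}, let each buyer's price depend on the other bids, and compete with the optimal truthful auction.

\subsection{Our Scope and Main Result}

There are $k$ identical items and $n$ unit-demand buyers, each with at most $m$ possible values. We work in the \emph{oracle model}~\cite{RS02,DFK11}. The auction receives the bids, may ask for the probability of any profile of values, and must finish in time polynomial in $n$ and $m$.\footnote{If the distribution is an explicit list of profiles, the optimal auction for that list can be found by linear programming~\cite{DFK11}. The oracle model covers distributions with exponentially large support, such as a graphical model fitted to past bids.} It must be individually rational, and bidding truthfully must maximize each buyer's expected utility whatever the others bid.

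The baseline is Ronen's lookahead auction~\cite{Ron01}. It offers each of the $k$ highest bidders the best price at or above the VCG payment, given the other bids, and earns half of the optimal revenue. For a single item, Dobzinski, Fu, and Kleinberg~\cite{DFK11} did better by computing the optimal auction among the $h$ highest bidders, for a constant $h$. Chen, Hu, Lu, and Wang~\cite{CHLW11} proved a guarantee for this auction that tends to $e/(e+1)$ as $h$ grows. With $k$ items one needs $h>k$, and the linear program for $h$ buyers can have $m^h$ constraints. To our knowledge, $1/2$ has remained the best polynomial-time factor for unbounded $k$ since 2001. The barrier that \cite{DPS20} removed for fixed reserves therefore still stands for the optimal auction.
\begin{quotation}
{\it Can a polynomial-time multi-unit auction guarantee more than half of the optimal revenue from correlated buyers?}
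\end{quotation}
We show that it can, and that the full single-item guarantee holds for any number of items.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15,arc=0pt]
\begin{result*}[Formalized in Theorem~\ref{thm:main}]
For every constant $\eps>0$, there is a truthful auction for $k$ items that runs in polynomial time, with $k$ part of the input, and earns at least an $\frac{e}{e+1}-\eps$ fraction of the optimal revenue for every joint distribution of values.
\end{result*}
\end{tcolorbox}

We prove three further results.
\begin{itemize}
\item If $n=O(k)$, a polynomial-time truthful auction earns a $1-\eps$ fraction of the optimal revenue (Theorem~\ref{thm:ptas}). This is the main ingredient of Theorem~\ref{thm:main}.
\item For every $k$ and $h$, auctions that sell only to the $h$ highest bidders cannot guarantee more than $e/(e+1)$, whatever their running time (Theorem~\ref{thm:upper}). Our auction is of this kind, so its analysis is tight for every $k$.
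\item Under any matroid constraint on the set of winners, a polynomial-time truthful auction earns a $0.51$ fraction of the optimal revenue (Theorem~\ref{thm:matroid}). The previous factor was $1/2$, due to Chawla, Fu, and Karlin~\cite{CFK14}.
\end{itemize}
Our benchmark is at least the revenue of VCG with any reserve prices. Our auctions are not given by a fixed vector of reserves, though, so we do not improve the factor for the problem of~\cite{DPS20} itself. The exponent of the running time in Theorem~\ref{thm:main} is a polynomial in $1/\eps$ that we have not tried to optimize.

\subsection{Our Techniques}

A truthful auction offers each buyer a random price that depends only on the other bids. The best such offers solve a packing LP with one supply constraint for every profile of values. We first show that restricting attention to the $O(k/\eps)$ highest bidders preserves an $e/(e+1)-\eps$ fraction of the revenue. This step extends the pivot argument of~\cite{DFK11,CHLW11} from one item to $k$. The main work is to handle the remaining LP, which is still of exponential size.

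The auction needs only the coordinates of the solution that concern the submitted bids. For truthfulness, however, the coordinates computed on different bids must all belong to one feasible solution. It is not enough to respect the supply on most profiles. If a buyer is turned away at some rare bid because the items ran out, monotonicity requires turning the buyer away at all lower bids too.

When $n=O(k)$, projected gradient ascent gets close to the optimum in a constant number of steps, so we can afford to multiply the running time by a polynomial in each step. We replace the projection by a randomized \emph{repair} procedure. It lowers the offers until every supply constraint nearly holds, and in expectation it barely increases the distance to any feasible solution. The repair needs $O(\log (nm))$ rounds, so each round may multiply the running time only by a constant. Accordingly, we test a constraint by sampling a constant number of buyers, and we let each offer follow only a limited number of constraints from one round to the next.

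Such small samples err with constant probability, so errors cannot be ruled out by a union bound. We instead view the rate at which a constraint passes all its tests as a dual variable. This rate grows slowly while the constraint is violated and falls quickly afterwards. As a result, all wrong decisions can be charged to the progress made by the right ones (Section~\ref{sec:repair}).

\subsection{Further Related Work}

With correlated values, the optimal deterministic auction is NP-hard to compute already for three buyers~\cite{PP11}. Dobzinski and Uziely~\cite{DU18} showed that $e/(e+1)$ is the limit of lookahead auctions for one item, and Section~\ref{sec:upper} builds on their example. Feldman et al.~\cite{FGTW22} improved the single-item lookahead auction for independent buyers by pooling values. Our matroid auction rescales some of the bids before ranking them, as boosted second price auctions do~\cite{GLMN21}.

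Our LP solver is a \emph{local computation algorithm} in the sense of Rubinfeld et al.~\cite{RTVX11}. Such algorithms were brought to mechanism design by Hassidim, Mansour, and Vardi~\cite{HMV16}. General packing LPs have distributed algorithms with polylogarithmically many rounds~\cite{KMW06}, but simulating these directly takes superpolynomial time. We borrow two ideas from local algorithms for graphs. Discarding most candidates by cheap early tests comes from Kapralov et al.~\cite{KMNT20}, and taking a safe action when too many candidates remain comes from Ghaffari~\cite{Gha22}. Our outer loop uses the usual analysis of projected gradient ascent~\cite{Zin03}, and our preprocessing uses the shifting technique~\cite{HM85}.

\section{Preliminaries and Problem Statement}

Each buyer $b$ has a known set $V_b$ of at most $m$ positive rational values. A \emph{profile} is a vector $v\in V=\prod_b V_b$, and $v_{-b}$ is the profile without buyer $b$. An oracle returns the probability $D(v)$ of any profile. We never use that these numbers sum to one, so $D$ may be any nonnegative rational function on $V$. Ties between bids are broken by a fixed order of the buyers.

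An \emph{auction} maps each profile to a random set of at most $k$ winners and to payments. Let $x_b(v)$ be the probability that $b$ wins, and let $\pi_b(v)$ be $b$'s expected payment. The auction is \emph{truthful} if for all $b$, $v\in V$, and $z\in V_b$,
\[
v_b\,x_b(v)-\pi_b(v)\;\ge\;\max\bigl\{0,\ v_b\,x_b(z,v_{-b})-\pi_b(z,v_{-b})\bigr\}.
\]
This is required also at profiles of probability zero. The \emph{revenue} is $\sum_v D(v)\sum_b\pi_b(v)$, and $\opt$ is the largest revenue of a truthful auction.

Our goal is a truthful auction with revenue close to $\opt$ whose outcome on any given profile can be computed quickly. We allow coins of rational bias. Running times are worst-case bounds, and they omit a fixed polynomial in the bit length of the values and of the oracle's answers.

\section{The Algorithm}

Section~\ref{sec:lp} describes truthful auctions by an exponential-size LP. Section~\ref{sec:cells} splits this LP into instances with $O(k)$ buyers. Sections~\ref{sec:solver} and~\ref{sec:repairdef} give the procedure that solves these instances.

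\subsection{The Linear Program}\label{sec:lp}

\begin{definition}[Lines and Lotteries]
A \emph{line} $\ell=(b,v_{-b})$ consists of a buyer and the bids of the others. The profiles $(z,v_{-b})$ with $z\in V_b$ are said to lie on $\ell$. A \emph{lottery} for $\ell$ is a nonnegative vector $y_\ell=(y_{\ell,p})_{p\in V_b}$ with $\sum_p y_{\ell,p}\le1$.
\end{definition}

We read $y_{\ell,p}$ as the probability that $b$ is offered price $p$ when the others bid $v_{-b}$. The revenue of this offer is
\[
w_{\ell,p}=p\sum_{z\in V_b:\,z\ge p}D(z,v_{-b}).
\]
For a vector $y$ with one lottery for each line, define
\[
x^y_b(v)=\sum_{p\le v_b}y_{(b,v_{-b}),p},\qquad
\pi^y_b(v)=\sum_{p\le v_b}p\,y_{(b,v_{-b}),p},\qquad
\load^y(v)=\sum_b x^y_b(v).
\]
Then $\sum_vD(v)\sum_b\pi^y_b(v)=\ip{w}{y}$. Our LP, over vectors of lotteries, is
\begin{equation}\label{eq:lp}
\max\ \ip{w}{y}\qquad\text{s.t.}\qquad \load^y(v)\le k\quad\forall v\in V.
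\end{equation}
The next lemma is standard~\cite{Mye81,DFK11}, and shows that the value of \eqref{eq:lp} is $\opt$. We prove it in Section~\ref{sec:lpproof}.

\begin{lemma}\label{lem:lp}
\begin{enumerate}
\item[(a)] For every truthful auction there is a vector of lotteries $y$ with $x^y=x$ and $\pi^y\ge\pi$.
\item[(b)] Every feasible solution $y$ of \eqref{eq:lp} gives a truthful auction with revenue $\ip{w}{y}$, in which losers pay nothing and winners pay at most their bids. Its outcome at $v$ can be sampled in polynomial time from the lotteries of the $n$ lines through $v$.
\end{enumerate}
\end{lemma}

We will define a random feasible solution $y$ as a function of a table of independent coins, which does not depend on the bids. Given the bids, the auction evaluates only the $n$ lotteries it needs. It tosses each coin when it is first used and stores the result. Its outcome is distributed as if the whole table had been drawn in advance, so it is a mixture of truthful auctions.

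\subsection{Restricting to the Highest Bidders}\label{sec:cells}

Fix an integer $h$ with $k<h<n$. The \emph{cell} of a profile $v$ is the pair $c=(H,v_{-H})$, where $H$ is the set of the $h$ highest bidders and $v_{-H}$ lists the other bids. The profiles in a cell form a product set. Each $b\in H$ ranges over the set $V_b^c$ of values that rank $b$ above all buyers outside $H$. A cell is therefore an instance of our problem with $h$ buyers, $k$ items, and probabilities $D(\cdot,v_{-H})$. Let $\opt_c$ be its optimal revenue.

Feasible solutions for the cells combine into a feasible solution of \eqref{eq:lp}. Indeed, on a line $(b,v_{-b})$, the profiles at which $b$ is among the $h$ highest bidders all belong to one cell $c$, and there $b$'s values form the upper set $V_b^c$. Give the line its lottery from $c$, or the zero lottery if there is no such profile. At any profile, the buyers outside $H$ then have no offer that they can afford. So the load is the load in that profile's cell, and the revenues of the cells add up. To run the auction on $v$, we need to look only at the cell of $v$.

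\subsection{The LP-Solving Procedure}\label{sec:solver}

We now consider an instance with $k\le n\le Ck$. The procedure has an integer parameter $g\ge2$. Let $\eta=1/g$ and $\Delta=gnm$. The \emph{weight} of a line is $W_\ell=\max_p w_{\ell,p}$, and $W=\sum_\ell W_\ell$.

\paragraph{Preprocessing.} The \emph{level} of a line of positive weight is $\lfloor\log_\Delta W_\ell\rfloor$. The line is \emph{dominated} if it shares a profile with a line of weight at least $\Delta W_\ell$. Draw $j\in\{0,\dots,g-1\}$ uniformly. A line is \emph{active} if it has positive weight, is not dominated, and its level is not congruent to $j$ modulo $g$.

A \emph{band} is a maximal run of consecutive levels not congruent to $j$. Two active lines that share a profile have levels differing by at most one, so they are in the same band. For an active line whose band starts at level $i$, let
\[
\omega_\ell=W_\ell/\Delta^i\in[1,\Delta^g].
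\]

On each active line and for each $i=1,\dots,g$, we \emph{keep} the highest price $p$ with $w_{\ell,p}\ge i\eta W_\ell$. A vector of lotteries is \emph{admissible} if it uses only active lines and kept prices. For admissible vectors, we regard $y_\ell$ and $w_\ell$ as having one coordinate for each kept price, hence at most $g$ coordinates.

\paragraph{Main loop.}
\begin{enumerate}
\item Set $y^{(0)}=0$.
\item For $i=0,\dots,g^3-1$, do the following. On each active line, let $\hat y_\ell$ be the lottery on the kept prices that is closest in Euclidean norm to $y^{(i)}_\ell+\eta^2w_\ell/W_\ell$. Set $y^{(i+1)}=\repair(\hat y)$, using fresh coins.
\item Draw $I\in\{0,\dots,g^3-1\}$ uniformly, and output $y^{(I)}/(1+4\eta C)$.
\end{enumerate}

\subsection{The Repair Procedure}\label{sec:repairdef}

Set
\[
\gamma=\eta/8,\qquad q=\frac{\eta}{5nm},\qquad M=2g^3.
\]
Let $r$ be the least integer with $\exp(-2\eta^2r)\le\gamma/4$. Let $S$ be the least integer with $q(1+\gamma/2)^S\ge M\Delta^g$, and let $N=\lceil q(1+\gamma)^S\rceil$. For a profile $v$ on an active line $\ell=(b,v_{-b})$, let $a_{\ell,v}$ be the indicator vector of the kept prices that are at most $v_b$. Thus $\ip{a_{\ell,v}}{y_\ell}=x^y_b(v)$.

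The procedure receives an admissible vector $y^0$ and computes admissible vectors $y^0\ge y^1\ge\dots\ge y^S$. A \emph{test of $v$ at time $s$} draws $r$ buyers independently and uniformly. It \emph{passes} if the average of $x_b^{y^s}(v)$ over these buyers is at least $k/n+3\eta$. Every test uses its own coins.

In round $t=1,\dots,S$, each active line $\ell$ performs the following steps.
\begin{enumerate}
\item For each profile $v$ on $\ell$, toss $N$ coins. Each one creates a \emph{token} for $v$ with probability $q(1+\gamma)^t/(N\omega_\ell)$.
\item Each token takes tests of its profile at times $0,1,\dots,t-1$, in this order, and stops at the first failure. It \emph{survives} if it passes all $t$ tests.
\item The line \emph{overflows} if, for some $s\in\{0,\dots,t-1\}$, more than $M4^{t-s}$ of these tokens pass their first $s$ tests. In that case set $y^t_\ell=0$.
\item Otherwise, subtract $\eta^2a_{\ell,v}$ from $y_\ell^{t-1}$ for each surviving token, where $v$ is the token's profile. Replace negative coordinates by zero, and call the result $y^t_\ell$.
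\end{enumerate}
Tokens are not carried over to later rounds. After round $S$ comes a \emph{cleanup}: every line that contains a profile $v$ with $\load^{y^S}(v)>k+4\eta n$ has its lottery set to zero. The resulting vector is $\repair(y^0)$.

\section{Approximation Factor}

In this section we bound the loss from restricting to the highest bidders, and then the loss of the LP-solving procedure.

\begin{lemma}\label{lem:cells}
For $k<h<n$, we have $\displaystyle\sum_c\opt_c\ge\Bigl(1-\frac kh\Bigr)\frac{e}{e+1}\,\opt$.
\end{lemma}

\begin{proof}
Let $y$ be an optimal solution of \eqref{eq:lp}. Fix a cell $c=(H,v_{-H})$ of positive probability, and condition on it. Let $A$ be the optimal revenue of the conditioned instance, and let $Y$ be the conditional revenue of $y$ from all $n$ buyers. It suffices to show that $(1-k/h)Y\le(1+1/e)A$.

Let $\theta>0$ be the highest bid outside $H$. For $b\in H$, raise every price of $y$ that is below $\min V_b^c$ to $\min V_b^c$. Inside the cell this changes no allocation and lowers no payment. All prices are now at least $\theta$. Let $\mu(p)$ be the expected number of sales to $H$ at price $p$, and let $R(\tau)=\sum_{p\ge\tau}p\,\mu(p)$. The modified lotteries are feasible for the cell, so
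\begin{equation}\label{eq:R1}
R(\tau)\le A\qquad\text{for all }\tau.
\end{equation}
An item sold outside $H$ brings at most $\theta$. Since $p-\theta=\theta\int_\theta^p p\,\tau^{-2}d\tau$, we get
\begin{equation}\label{eq:Y}
Y\le k\theta+\sum_p(p-\theta)\mu(p)=k\theta+\theta\int_\theta^\infty\frac{R(\tau)}{\tau^2}\,d\tau.
\end{equation}

Fix $\tau>\theta$. Draw a uniformly random set $Z\subset H$ of $k$ buyers. Let $X$ be the minimum of $k$ and the number of buyers in $H\setminus Z$ who bid at least $\tau$. We define two auctions for the cell. Both sell to the first $k-X$ members of $Z$ at price $\theta$. This is truthful for $Z$, because $X$ does not depend on their bids.

The first auction also offers price $\tau$ to the buyers of $H\setminus Z$, in a fixed order, until $k$ of them accept. The second gives these buyers their modified lotteries, with all prices below $\tau$ deleted. In both cases their load is at most $X$, so both auctions are feasible. Each buyer is outside $Z$ with probability $1-k/h$. Therefore
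\[
\tau\E[X]+\theta(k-\E[X])\le A
\qquad\text{and}\qquad
\Bigl(1-\frac kh\Bigr)R(\tau)+\theta(k-\E[X])\le A.
\]
Let $A_0=A-k\theta$. The first inequality gives $A_0\ge0$ and $\E[X]\le A_0/(\tau-\theta)$. The second then gives
\begin{equation}\label{eq:R2}
\Bigl(1-\frac kh\Bigr)R(\tau)\le A_0+\theta\E[X]\le\frac{A_0\,\tau}{\tau-\theta}.
\end{equation}

If $A_0=0$, then \eqref{eq:Y} and \eqref{eq:R2} give $Y\le A$. Otherwise, in \eqref{eq:Y} we use \eqref{eq:R1} for $\tau\le A/k$ and \eqref{eq:R2} for $\tau>A/k$:
\[
\Bigl(1-\frac kh\Bigr)Y
\le k\theta+\int_\theta^{A/k}\frac{\theta A}{\tau^2}\,d\tau+\int_{A/k}^\infty\frac{\theta A_0}{\tau(\tau-\theta)}\,d\tau
=A+A_0\ln\frac{A}{A_0}\le\Bigl(1+\frac1e\Bigr)A.\qedhere
\]
\end{proof}

We turn to the procedure of Section~\ref{sec:solver}. Its analysis rests on the following lemma, which we prove in Section~\ref{sec:repair}.

\begin{lemma}\label{lem:repair}
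Fix the outcome of the preprocessing. Let $y^\star$ be admissible and feasible for \eqref{eq:lp}, and define
\[
\Phi(y)=\frac12\sum_\ell W_\ell\,\|y_\ell-y_\ell^\star\|_2^2.
\]
For every admissible $y^0$, the vector $y'=\repair(y^0)$ satisfies the following.
\begin{enumerate}
\item[(a)] $\load^{y'}(v)\le k+4\eta n$ for every profile $v$ and every outcome of the coins.
\item[(b)] $\E[\Phi(y')]\le\Phi(y^0)+\eta^3W$.
\item[(c)] Each lottery $y'_\ell$ can be computed with $\Delta^{\poly(g)}$ operations, oracle queries, and look-ups of lotteries of $y^0$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:ptas}
For all $C\ge1$ and $\eps\in(0,1)$, there is a truthful auction for instances with $n\le Ck$ that has revenue at least $(1-\eps)\opt$ and runs in time $(2nm)^{\poly(C/\eps)}$.
\end{theorem}

\begin{proof}
If $n<k$, we replace $k$ by $n$, which does not change the problem. Run the procedure of Section~\ref{sec:solver} with $g=\lceil9C/\eps\rceil$. By Lemma~\ref{lem:repair}(a), every $y^{(i)}$ has load at most $k+4\eta n\le(1+4\eta C)k$. So the output is always feasible, and Lemma~\ref{lem:lp} turns it into a truthful auction.

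Preprocessing a line needs only the weights of the lines that meet it, which take $O(nm^2)$ queries. The lottery $\hat y_\ell$ depends only on $y^{(i)}_\ell$ and $w_\ell$. By Lemma~\ref{lem:repair}(c), each of the $g^3$ iterations multiplies the cost of evaluating a lottery by $\Delta^{\poly(g)}$. This gives the running time.

We next bound the loss from preprocessing. Each line meets fewer than $nm$ others, so the dominated lines have total weight at most $nmW/\Delta=\eta W$. The lines whose level is congruent to $j$ have expected total weight $\eta W$. Take an optimal solution and zero its inactive lines. On an active line, delete each price $p$ with $w_{\ell,p}<\eta W_\ell$. Replace each other price $p$ by the price kept for $i=\lfloor w_{\ell,p}/(\eta W_\ell)\rfloor$. The new price is at least $p$, so no load increases, and the line loses at most $\eta W_\ell$. We obtain an admissible feasible $y^\star$, depending on $j$, with
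\begin{equation}\label{eq:pre}
\E\ip{w}{y^\star}\ge\opt-3\eta W.
\end{equation}

Projection onto a convex set that contains $y_\ell^\star$ does not increase the distance to $y^\star_\ell$. Also $\|w_\ell/W_\ell\|_2^2\le g$. Hence, in iteration $i$,
\[
\Phi(\hat y)\le\Phi(y^{(i)})-\eta^2\ip{w}{y^\star-y^{(i)}}+\tfrac12\eta^3W.
\]
We add Lemma~\ref{lem:repair}(b) and sum over the $g^3=\eta^{-3}$ iterations. Since $\Phi\ge0$ and $\Phi(0)\le W/2$,
\[
\eta^2\sum_{i=0}^{g^3-1}\E\ip{w}{y^\star-y^{(i)}}\le\frac W2+\frac{3W}{2}.
\]
That is, $\E\ip{w}{y^\star-y^{(I)}}\le2\eta W$.

Finally, offering the best price of every line with probability $1/C$ is feasible, so $W\le C\cdot\opt$. By \eqref{eq:pre}, the revenue is at least
\[
\frac{\opt-5\eta W}{1+4\eta C}\ge(1-9\eta C)\,\opt\ge(1-\eps)\,\opt.\qedhere
\]
\end{proof}

The main result now follows.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ and any number of items, there is a truthful auction that has revenue at least $\bigl(\frac{e}{e+1}-\eps\bigr)\opt$ and runs in time $(2nm)^{\poly(1/\eps)}$.
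\end{theorem}

\begin{proof}
Let $C=\lceil2/\eps\rceil$ and $h=Ck$. If $n\le h$, apply Theorem~\ref{thm:ptas}. Otherwise apply it to every cell with accuracy $\eps/2$, and combine the solutions as in Section~\ref{sec:cells}. Only the cell of the submitted bids is evaluated. By Lemma~\ref{lem:cells}, the revenue is at least $(1-\eps/2)^2\frac{e}{e+1}\opt$.
\end{proof}

\section{Proof of Lemma~\ref{lem:repair}}\label{sec:repair}

Part (a) holds because the cleanup zeroes all lines through an overloaded profile and increases no load. We prove part (b) in Sections~\ref{sec:rates} and~\ref{sec:potential}, and part (c) in Section~\ref{sec:time}.

Active lines of different bands share no profile, so the procedure acts on each band separately. For part (b), it therefore suffices to treat one band, and to bound the increase of its part of $\Phi$ by $\eta^3$ times its total weight. After scaling, we may take $W_\ell=\omega_\ell$. Until Section~\ref{sec:time}, sums over $\ell$ range over the active lines of this band, and sums over $v$ range over the profiles on these lines. Since $\omega_\ell\ge1$, there are at most $m\sum_\ell\omega_\ell$ such profiles.

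\subsection{The rate of a profile}\label{sec:rates}

Define the \emph{excess} of a profile at time $s$ by
\[
\ex_s(v)=\bigl(\load^{y^s}(v)-k\bigr)/n.
\]
It is non-increasing in $s$, and it is at least $-1$ because $k\le n$. Let $\sigma_s(v)$ be the probability, given $y^s$, that a test of $v$ at time $s$ passes. By Hoeffding's inequality and the choice of $r$,
\begin{equation}\label{eq:test}
\ex_s(v)>4\eta\ \Longrightarrow\ \sigma_s(v)\ge1-\frac\gamma4,
\qquad\quad
\ex_s(v)<2\eta\ \Longrightarrow\ \sigma_s(v)\le\frac\gamma4.
\end{equation}
Define the \emph{rate} of $v$ at time $t$, and its total rate, by
\[
\lambda_t(v)=q(1+\gamma)^t\prod_{s=0}^{t-1}\sigma_s(v),
\qquad
\Lambda(v)=\sum_{t=0}^S\lambda_t(v).
\]

Let $\E_t$ denote expectation conditioned on all coins of the rounds before $t$. These coins determine $y^0,\dots,y^{t-1}$ and $\lambda_0,\dots,\lambda_t$. The coins of round $t$, including those of its tests at earlier times, are independent of them. Hence for $0\le s\le t$ and $v$ on $\ell$,
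\begin{equation}\label{eq:count}
\E_t\bigl[\text{number of round-$t$ tokens of $\ell$ for $v$ that pass their first $s$ tests}\bigr]
=\frac{(1+\gamma)^{t-s}\lambda_s(v)}{\omega_\ell}.
\end{equation}

The next claim says that most of the total rate is accumulated while the constraint is violated.

\begin{claim}\label{clm:rate}
For every profile $v$ and every outcome of the coins,
\[
\sum_{t=1}^S\lambda_t(v)\bigl(\ex_t(v)-\eta\bigr)\ge\frac\eta2\Lambda(v)-5q.
\]
\end{claim}

\begin{proof}
We drop $v$ from the notation. We have $\lambda_0=q$ and $\lambda_{t+1}-\lambda_t\le\gamma\lambda_t$, so $\lambda_t\le q+\gamma\Lambda$ for all $t$.

Call $t\in\{1,\dots,S\}$ \emph{late} if $\ex_t<2\eta$. The late times form a suffix of this range. If $t<S$ is late, then $\lambda_{t+1}\le(1+\gamma)(\gamma/4)\lambda_t\le\lambda_t/2$ by \eqref{eq:test}. So the rates at late times sum to at most $2(q+\gamma\Lambda)$.

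The factor $\ex_t-\eta$ is at least $\eta$ if $t$ is not late. If $t$ is late, it is at least $-1-\eta\ge\eta-2$. The sum in the claim is therefore at least $\eta(\Lambda-q)-4(q+\gamma\Lambda)$. The claim follows since $4\gamma=\eta/2$.
\end{proof}

The total rate also pays for the lines that are zeroed.

\begin{claim}\label{clm:zero}
Let $U$ be the total weight of the lines zeroed by an overflow or by the cleanup, counted with multiplicity. Then $\E[U]\le\frac{2n}{M}\sum_v\E[\Lambda(v)]$.
\end{claim}

\begin{proof}
By \eqref{eq:count}, Markov's inequality, and $(1+\gamma)/4\le1/2$,
\[
\omega_\ell\Pr[\ell\text{ overflows in round }t]\le\frac1M\sum_{s=0}^{t-1}2^{s-t}\sum_{v\text{ on }\ell}\E[\lambda_s(v)].
\]
The sum of this over $t$ is at most $\frac1M\sum_{v\text{ on }\ell}\E[\Lambda(v)]$. Each profile lies on $n$ lines, so overflows contribute at most $\frac nM\sum_v\E[\Lambda(v)]$.

If $v$ triggers the cleanup, then $\ex_s(v)>4\eta$ for all $s\le S$. Since $(1+\gamma)(1-\gamma/4)\ge1+\gamma/2$, inequality \eqref{eq:test} gives $\lambda_S(v)\ge q(1+\gamma/2)^S\ge M\Delta^g$. So the lines through $v$ have total weight at most $n\Delta^g\le n\Lambda(v)/M$.
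\end{proof}

\subsection{The change in the potential}\label{sec:potential}

Fix a round $t$. Let $d_\ell$ be the sum of $a_{\ell,v}$ over the surviving tokens of $\ell$, and let $\tilde y_\ell=(y_\ell^{t-1}-\eta^2d_\ell)_+$. We define these vectors whether or not $\ell$ overflows. Thus $y^t_\ell$ is either $\tilde y_\ell$ or $0$.

\begin{claim}\label{clm:round}
We have $\displaystyle\E_t[\Phi(\tilde y)]-\Phi(y^{t-1})\le-\eta^2n\sum_v\lambda_t(v)\,\E_t[\ex_t(v)-\eta]$.
\end{claim}

\begin{proof}
The vector $\tilde y_\ell$ is the projection of $y^{t-1}_\ell-\eta^2d_\ell$ onto the nonnegative orthant, which contains $y_\ell^\star$. So $\ip{y_\ell^{t-1}-\eta^2d_\ell-\tilde y_\ell}{y^\star_\ell-\tilde y_\ell}\le0$, and
\begin{equation}\label{eq:prox}
\tfrac12\|\tilde y_\ell-y^\star_\ell\|_2^2-\tfrac12\|y_\ell^{t-1}-y_\ell^\star\|_2^2
\le\ip{\tilde y_\ell-y_\ell^{t-1}}{\tilde y_\ell-y^\star_\ell}
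\le-\eta^2\ip{d_\ell}{\tilde y_\ell-y^\star_\ell}.
\end{equation}

Consider one of the $N$ coins that $\ell$ tosses for a profile $v$. Let $\xi$ be the indicator that it creates a surviving token. Let $\bar y_\ell$ be defined like $\tilde y_\ell$, but without this token. Given the earlier rounds, $\bar y_\ell$ is independent of $\xi$. Moreover $\bar y_\ell\ge\tilde y_\ell\ge y^t_\ell$. One token changes at most $g$ coordinates, each by at most $\eta^2$, so $\ip{a_{\ell,v}}{\tilde y_\ell}\ge\ip{a_{\ell,v}}{\bar y_\ell}-\eta$. It follows that
\[
\E_t\bigl[\xi\,\ip{a_{\ell,v}}{\tilde y_\ell-y^\star_\ell}\bigr]
\ge\E_t[\xi]\;\E_t\bigl[\ip{a_{\ell,v}}{\bar y_\ell-y^\star_\ell}-\eta\bigr]
\ge\E_t[\xi]\;\E_t\bigl[\ip{a_{\ell,v}}{y^t_\ell-y^\star_\ell}-\eta\bigr].
\]
By \eqref{eq:count}, the values $\E_t[\xi]$ of the $N$ coins sum to $\lambda_t(v)/\omega_\ell$. We multiply \eqref{eq:prox} by $\omega_\ell$, sum over the lines, and group the terms by profile:
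\[
\E_t[\Phi(\tilde y)]-\Phi(y^{t-1})
\le-\eta^2\sum_v\lambda_t(v)\,\E_t\bigl[\load^{y^t}(v)-\load^{y^\star}(v)-\eta n\bigr].
\]
The claim follows because $\load^{y^\star}(v)\le k$.
\end{proof}

We can now prove part (b). Zeroing a line raises $\Phi$ by at most $\frac12\omega_\ell\|y^\star_\ell\|_2^2\le\omega_\ell/2$. We sum Claim~\ref{clm:round} over the rounds, and then apply Claims~\ref{clm:rate} and~\ref{clm:zero}:
\begin{align*}
\E[\Phi(y')]-\Phi(y^0)
&\le-\eta^2n\sum_v\E\Bigl[\sum_{t=1}^S\lambda_t(v)(\ex_t(v)-\eta)\Bigr]+\frac{\E[U]}2\\
&\le n\sum_v\Bigl(5\eta^2q+\Bigl(\frac1M-\frac{\eta^3}2\Bigr)\E[\Lambda(v)]\Bigr).
\end{align*}
Since $1/M=\eta^3/2$, the right-hand side is at most $5\eta^2q\,nm\sum_\ell\omega_\ell=\eta^3\sum_\ell\omega_\ell$, as required.

\subsection{The running time}\label{sec:time}

To evaluate $y^t_\ell$, we evaluate $y^{t-1}_\ell$ and toss at most $mN$ coins. We then go through $s=0,\dots,t-1$. If more than $M4^{t-s}$ tokens remain, we stop and return $0$. Otherwise we test the remaining tokens at time $s$, which takes at most $rM4^{t-s}$ evaluations of lotteries of $y^s$.

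Let $Q_t$ be the largest possible number of calls in the recursion for a lottery of $y^t$. Then $Q_0=1$ and
\[
Q_t\le1+Q_{t-1}+rM\sum_{s=0}^{t-1}4^{t-s}Q_s.
\]
We claim that $Q_t\le(12rM)^t$. If this holds for all $s<t$, then the right-hand side, divided by $(12rM)^t$, is at most
\[
\frac16+rM\sum_{i\ge1}(3rM)^{-i}\le\frac16+\frac12<1.
\]

Now $r,M\le\poly(g)$ and $S=O(g^2\log\Delta)$, so $Q_S$ and $N$ are both at most $\Delta^{\poly(g)}$. Apart from its recursive calls, each call preprocesses one line and does $\Delta^{\poly(g)}$ other work. The cleanup for $\ell$ evaluates $y^S$ on the at most $nm$ lines through the profiles of $\ell$. This proves part (c), and completes the proof of Lemma~\ref{lem:repair}.\qed

\section{Upper Bound for the ``Lookahead'' Approach}\label{sec:upper}

One might expect the loss in Lemma~\ref{lem:cells} to vanish when there are many items. We show that it does not decrease at all. Our example has $k$ copies of the strong buyer of Dobzinski and Uziely~\cite{DU18}. The copies are linked so that each buyer's bid affects the best price for every other strong buyer. Profiles at which all strong buyers accept their prices are rare, but a single change of bid can lead to one.

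\begin{theorem}\label{thm:upper}
For all $k,h\ge1$ and $\eps>0$, there is an instance with $k$ items on which every truthful auction that sells only to the $h$ highest bidders has revenue at most $\bigl(\frac e{e+1}+\eps\bigr)\opt$.
\end{theorem}

\begin{proof}
Increasing $h$ only enlarges the class of auctions, so assume $h>k$. Fix rationals $a>1$ and $\delta>0$, and integers $J,K\ge1$. Let $\mathcal U=\{1/J,2/J,\dots,1\}$. Let $f$ be the probability mass function on $\mathcal U$ with distribution function $F(u)=(a-1)/(a-u)$. If $\kappa\sim f$ and $u'$ is independent and uniform on $\mathcal U$, then $\max(\kappa,u')$ has distribution function
\[
uF(u)=aF(u)-(a-1).
\]
So its mass function $\varphi$ satisfies $\varphi\le af$. Choose an integer $P$ and a map $\psi:\mathbb Z_P\to\mathcal U$ that sends the uniform distribution to $f$.

\emph{The instance.} There are $k$ strong, $h-k$ middle, and $k$ weak buyers. The weak buyers always have value $1$. Each other buyer $b$ has a \emph{label} $(z_b,d_b)\in\{1,\dots,K\}\times\mathbb Z_P^k$, and each strong buyer $j\in\{1,\dots,k\}$ also has a \emph{quantile} $u_j\in\mathcal U$. The value of a middle buyer is $1$ plus a perturbation, and that of strong buyer $j$ is $a/u_j$ plus a perturbation. The perturbation is positive and strictly increasing in the lexicographic order of the label. It is smaller than $\delta$, and smaller than all gaps between the numbers $a/u$ for $u\in\mathcal U$. Thus bids determine labels and quantiles, and the weak buyers are never among the $h$ highest bidders. Define
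\[
\kappa_j=\psi\Bigl(\sum_{b\ne j}d_b(j)\Bigr),
\]
where the sum is over the strong and middle buyers other than $j$.

Under $D$, the labels are independent and uniform, and $u_j=\max(\kappa_j,u'_j)$ for independent uniform $u'_j\in\mathcal U$. Since there is a middle buyer, the $\kappa_j$ are independent with law $f$. For the analysis we also use a distribution $D'$. Under $D'$, the labels have density $\prod_j\varphi(\kappa_j)/f(\kappa_j)$ with respect to the uniform distribution, and $u_j=\kappa_j$ for all $j$.

\emph{The optimal revenue.} Offer strong buyer $j$ the price $a/\kappa_j$, which depends only on the other bids. It is accepted with probability $\kappa_j$. Sell the remaining items to weak buyers at price $1$. This shows that
\begin{equation}\label{eq:optlow}
\opt\ge k\bigl(a+\E[1-\kappa]\bigr),
\qquad\text{where}\qquad
\lim_{J\to\infty}\E[1-\kappa]=\int_0^1\frac{a-1}{a-u}\,du=(a-1)\ln\frac a{a-1}.
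\end{equation}

\emph{Auctions that ignore the weak buyers.} Let $x$ be the allocation of such a truthful auction. We use one observation twice. Fix everything except the label of $b$, and let $z_b$ be uniform and independent of $d_b$. Then changing the law of $d_b$ changes the mean of $x_b$ by at most $1/K$. Indeed, $x_b$ is monotone in the label, so its ranges over the $K$ choices of $z_b$ have total length at most $1$. Under both $D$ and $D'$, each $z_b$ is uniform and independent of everything else.

Let $b$ be a middle buyer. Given the other labels, a uniform $d_b$ makes $\kappa_1,\dots,\kappa_k$ independent with law $f$. So $v_{-b}$ has the same law under $D$ and $D'$: the other labels are uniform, and independently of them the quantiles are independent with law $\varphi$. By the observation, $b$'s expected payment is at most
\begin{equation}\label{eq:mid}
(1+\delta)\E_D[x_b]\le(1+\delta)\bigl(\E_{D'}[x_b]+1/K\bigr).
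\end{equation}

Let $j$ be a strong buyer, and let $v^{[j]}$ be the profile $v$ with $u_j$ replaced by $\kappa_j$. Condition on $v_{-j}$ under $D$. Then $\kappa_j$ is fixed, $u_j$ is independent of $j$'s label, and $\Pr[u_j\le u]=u$ for $u\ge\kappa_j$. Consider a price $p\in V_j$ with quantile $u$. If $u<\kappa_j$, it earns nothing. If $u>\kappa_j$, it earns at most $(1+\delta)a$, and $v_j^{[j]}\ge p$ always holds. If $u=\kappa_j$, it earns at most $(1+\delta)a\Pr[v_j^{[j]}\ge p]$. By Lemma~\ref{lem:lp}(a), the expected payment of $j$ is therefore at most $(1+\delta)a\E_D[x_j(v^{[j]})]$.

Given the other labels, a uniform $d_j$ makes the $\kappa_i$ with $i\ne j$ independent with law $f$, and it does not affect $\kappa_j$. So the law of $v_{-j}$ under $D'$ has density $\varphi(\kappa_j)/f(\kappa_j)$ with respect to its law under $D$. By the observation,
\[
\E_D\Bigl[\frac{\varphi(\kappa_j)}{f(\kappa_j)}\,x_j(v^{[j]})\Bigr]\le\E_{D'}[x_j]+\frac1K.
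\]
The quantity $a-\varphi(\kappa_j)/f(\kappa_j)$ is nonnegative and has mean $a-1$ under $D$. Since $x_j\le1$, the expected payment of $j$ is at most
\begin{equation}\label{eq:strong}
(1+\delta)\bigl(\E_{D'}[x_j]+1/K+a-1\bigr).
\end{equation}

We add \eqref{eq:mid} and \eqref{eq:strong} over the buyers and use $\sum_b\E_{D'}[x_b]\le k$. The revenue is at most $(1+\delta)(ka+h/K)$. Now let $\delta\to0$, $J,K\to\infty$, and $a\to e/(e-1)$. The ratio of this bound to the bound in \eqref{eq:optlow} tends to $e/(e+1)$.
\end{proof}

\section{Beating Lookahead for Every Matroid}\label{sec:matroid}

In this section the winners must form an independent set of a matroid $\mathcal M$, given by an independence oracle, and $\opt$ refers to this constraint. Part (a) of Lemma~\ref{lem:lp} still applies, since its proof does not use the supply. For a vector $\alpha$ and a set $X$ of buyers, we write $\alpha(X)=\sum_{b\in X}\alpha_b$. We use two classical facts.

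\begin{fact}[Brualdi~\cite{Bru69}]\label{fact:exchange}
For bases $G$ and $G'$ of a matroid, there is a bijection $\rho:G'\setminus G\to G\setminus G'$ such that $G-\rho(o)+o$ is a basis for every $o\in G'\setminus G$.
\end{fact}

\begin{fact}[Edmonds~\cite{Edm65}; see {\cite[Chapter 42]{Sch03}}]\label{fact:union}
The unions of two independent sets of $\mathcal M$ form a matroid $\mathcal M^2$. A set is independent in $\mathcal M^2$ if and only if each of its subsets $X$ satisfies $|X|\le2\operatorname{rank}_{\mathcal M}(X)$. In polynomial time one can test this and find a partition into two independent sets of $\mathcal M$.
\end{fact}

The auction selects tentative winners by one of two rules.
\begin{enumerate}
\item With probability $0.7$, select the greedy (maximum-weight) basis $G$ of $\mathcal M$ for the bids.
\item With probability $0.3$, draw $i\in\{1,2\}$ and $u\in(0,1/3)$ uniformly.\footnote{Only the position of $u$ among the polynomially many ratios of two values matters, so rational coins suffice.} Let $H$ be the greedy basis of $\mathcal M^2$. Split it into independent sets $H_1$ and $H_2$ by a procedure that depends only on the set $H$, and let $Z=H_i$. Give score $v_b$ to each $b\in Z$ and score $uv_b$ to each $b\in H\setminus Z$. Select the greedy basis $G'$ of the restriction of $\mathcal M$ to $H$ for these scores.
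\end{enumerate}
A greedy basis does not change when one of its members raises its weight. So if a selected buyer raises the bid, then $G$ stays the same under the first rule, and $H$, $Z$, and $G'$ stay the same under the second. On each line $\ell=(b,v_{-b})$, the auction offers the price $p$ that maximizes $w_{\ell,p}$ among the values at which $b$ is selected. If there is no such value, it makes no offer. For each outcome of the coins, this is a deterministic truthful auction that runs in polynomial time. The first rule alone gives the lookahead auction of~\cite{CFK14}.

\begin{theorem}\label{thm:matroid}
For every matroid and every distribution, this auction has revenue at least $0.51\cdot\opt$.
\end{theorem}

Let $t_b$, $\theta_b$, and $T_b$ be the infima of the positive real bids with which $b$ belongs to $G$, $H$, and $G'$, respectively, when the other bids are fixed.

\begin{claim}\label{clm:matroid}
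Fix a profile $v$, the coins $i$ and $u$, and an independent set $O$ of $\mathcal M$. Then:
\begin{enumerate}
\item[(a)] $t(G\setminus O)\ge v(O\setminus G)$ and $u\,T(G'\setminus Z)\ge v(Z\setminus G')$.
\item[(b)] $\theta(Z)\ge v(O\setminus H)$ and $G\subseteq H$.
\item[(c)] If $b\in G$ and $uv_b>t_b$, then $b\in G'$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Extend $O$ to a basis with elements of $G$. Fact~\ref{fact:exchange} gives an injection $\rho:O\setminus G\to G\setminus O$ such that each $G-\rho(o)+o$ is a basis. At every bid with which $\rho(o)$ is selected, the same set $G$ has maximum weight, so that bid is at least $v_o$. Thus $t_{\rho(o)}\ge v_o$, which proves the first inequality. The same argument for $G'$, $Z$, and the scores proves the second.

(b) Let $o\notin H$, and let $X$ be the circuit of $\mathcal M^2$ in $H+o$. By Fact~\ref{fact:union}, $|X|>2\operatorname{rank}_{\mathcal M}(X)$. The independent sets $X\cap H_1$ and $X\cap H_2$ cover $X-o$, so each has exactly $\operatorname{rank}_{\mathcal M}(X)$ elements. Hence $X\cap Z$ spans $o$ in $\mathcal M$. For each $b\in X-o$, the set $H-b+o$ is a basis of $\mathcal M^2$, so $b$ ranks above $o$ and $\theta_b\ge v_o$. It follows that $o\notin G$. It also follows that for every $\tau>0$, the set $\{b\in Z:\theta_b\ge\tau\}$ spans the independent set $\{o\in O\setminus H:v_o\ge\tau\}$, and so is at least as large. Integrating over $\tau$ gives the inequality.

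(c) By (b), $b\in H$, and its score exceeds $t_b$. So every buyer ahead of $b$ in the order of scores bids more than $t_b$. These buyers do not span $b$, because $b$ is in $G$ at bids slightly above $t_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $y$ be the lotteries that Lemma~\ref{lem:lp}(a) gives for an optimal auction. We compare our prices with two other ways of charging a selected buyer. \emph{Threshold pricing} charges $t_b$ under the first rule and $T_b$ under the second. \emph{Copy pricing} draws a price from $y_{(b,v_{-b})}$ and charges it if the buyer can afford it. In either case, on each line and for each draw, the buyer pays on an upper set of the selected values, and pays at most the least element of this set. Our prices therefore earn at least as much as any mixture of the two methods.

Under the first rule, we use threshold pricing with probability $41/70$ and copy pricing otherwise. Under the second rule, we use threshold pricing with probability $1/3$ for buyers in $Z$ and with probability $u$ for the others, and copy pricing otherwise. This is a valid mixture, since membership in $Z$ is constant over the selected values of a line.

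Fix a profile $v$. Let $O$ be the random set of winners of the optimal auction, drawn independently of our coins. Let $p_b=\pi_b^y(v)/x_b^y(v)\le v_b$ for $b\in O$. Copy pricing collects $\pi_b^y(v)=\E[p_b\mathbf 1_{b\in O}]$ from a selected buyer $b$. So we may fix $O$ and credit copy pricing with $p_b$ for each selected $b\in O$. It suffices to show that the expected total credit is at least $0.51\,p(O)$.

By Claim~\ref{clm:matroid}(a), the first rule, weighted by its probability, contributes at least
\begin{equation}\label{eq:rule1}
0.41\bigl(t(O\cap G)+v(O\setminus G)\bigr)+0.29\,p(O\cap G).
\end{equation}

For the second rule, let $L=v(Z\setminus G')$. We have $\theta_b\le v_b$ on $H$ and $\theta_b\le T_b$ on $G'$. So by Claim~\ref{clm:matroid}(b), threshold pricing on $Z$ yields at least $\theta(Z)-L\ge v(O\setminus H)-L$. Copy pricing on $Z$ yields at least $p(O\cap Z)-L$. By Claim~\ref{clm:matroid}(a), threshold pricing outside $Z$ yields at least $L/u$. The terms in $L$ cancel in the mixture, and the second rule contributes at least
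\begin{equation}\label{eq:rule2}
0.3\,\E\Bigl[\tfrac13\,v(O\setminus H)+\tfrac23\,p(O\cap Z)+(1-u)\,p\bigl((O\cap G')\setminus Z\bigr)\Bigr].
\end{equation}

Each buyer of $H$ is in $Z$ with probability $1/2$, independently of $u$. A buyer $b\in O\setminus G$ thus receives credit at least $(0.41+0.1)p_b$ from \eqref{eq:rule1} and \eqref{eq:rule2}, whether or not $b\in H$. For $b\in O\cap G$, let $s=t_b/v_b$. By Claim~\ref{clm:matroid}(b) and (c), its credit is at least $p_b$ times
\[
0.41s+0.29+0.1+0.45\int_{\min(s,1/3)}^{1/3}(1-u)\,du.
\]
For $s\ge1/3$, this exceeds $0.52$. For $s\le1/3$, it equals $0.515-0.04s+0.225s^2$, which is at least $0.515-0.04^2/0.9>0.51$.
\end{proof}

\section{Proof of Lemma~\ref{lem:lp}}\label{sec:lpproof}

(a) Fix a line $\ell=(b,v_{-b})$, and let $z_1<z_2<\cdots$ be the elements of $V_b$. Write $x_i$ and $\pi_i$ for $b$'s allocation and payment at $z_i$, and set $x_0=\pi_0=0$. Adding the incentive constraints between two consecutive values gives $x_i\ge x_{i-1}$. So $y_{\ell,z_i}=x_i-x_{i-1}$ defines a lottery with the same allocation. Value $z_i$ does not prefer to bid $z_{i-1}$, and value $z_1$ has nonnegative utility. Hence $\pi_i-\pi_{i-1}\le z_i(x_i-x_{i-1})$ for all $i\ge1$. Summing these inequalities gives $\pi\le\pi^y$.

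(b) At profile $v$, place disjoint half-open intervals of lengths $x^y_b(v)\le1$ inside $[0,k)$. Draw $\zeta\in[0,1)$ uniformly, and give an item to each buyer whose interval meets $\zeta+\mathbb Z$. There are at most $k$ winners, and $b$ wins with probability $x^y_b(v)$. Only $O(n)$ sets of winners are possible, each with a rational probability, so this can be sampled with rational coins. A winner pays $\pi^y_b(v)/x^y_b(v)\le v_b$. A buyer with value $v_b$ who bids $z$ has expected utility $\sum_{p\le z}(v_b-p)\,y_{(b,v_{-b}),p}$. This is largest, and nonnegative, at $z=v_b$.\qed

\begin{thebibliography}{99}
\small

\bibitem{Bru69} R.~A. Brualdi. Comments on bases in dependence structures. \emph{Bulletin of the Australian Mathematical Society}, 1969.

\bibitem{CFK14} S.~Chawla, H.~Fu, and A.~Karlin. Approximate revenue maximization in interdependent value settings. In \emph{EC}, 2014. arXiv:1408.4424.

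\bibitem{CHLW11} X.~Chen, G.~Hu, P.~Lu, and L.~Wang. On the approximation ratio of $k$-lookahead auction. In \emph{WINE}, 2011.

\bibitem{DGP19} M.~Derakhshan, N.~Golrezaei, and R.~Paes Leme. LP-based approximation for personalized reserve prices. In \emph{EC}, 2019. arXiv:1905.01526.

\bibitem{DPS20} M.~Derakhshan, D.~M. Pennock, and A.~Slivkins. Beating greedy for approximating reserve prices in multi-unit VCG auctions. arXiv:2007.12653, 2020.

\bibitem{DFK11} S.~Dobzinski, H.~Fu, and R.~Kleinberg. Optimal auctions with correlated bidders are easy. In \emph{STOC}, 2011. arXiv:1011.2413.

\bibitem{DU18} S.~Dobzinski and N.~Uziely. Revenue loss in shrinking markets. In \emph{EC}, 2018. arXiv:1706.08148.

\bibitem{Edm65} J.~Edmonds. Minimum partition of a matroid into independent subsets. \emph{Journal of Research of the National Bureau of Standards}, 69B, 1965.

\bibitem{FGTW22} M.~Feldman, N.~Gravin, Z.~G. Tang, and A.~Wald. Lookahead auctions with pooling. arXiv:2209.12934, 2022.

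\bibitem{Gha22} M.~Ghaffari. Local computation of maximal independent set. In \emph{FOCS}, 2022.

\bibitem{GLMN21} N.~Golrezaei, M.~Lin, V.~Mirrokni, and H.~Nazerzadeh. Boosted second price auctions: Revenue optimization for heterogeneous bidders. In \emph{KDD}, 2021.

\bibitem{HR09} J.~D. Hartline and T.~Roughgarden. Simple versus optimal mechanisms. In \emph{EC}, 2009.

\bibitem{HMV16} A.~Hassidim, Y.~Mansour, and S.~Vardi. Local computation mechanism design. \emph{ACM Transactions on Economics and Computation}, 2016.

\bibitem{HM85} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{Journal of the ACM}, 1985.

\bibitem{KMNT20} M.~Kapralov, S.~Mitrovi\'c, A.~Norouzi-Fard, and J.~Tardos. Space efficient approximation to maximum matching size from uniform edge samples. In \emph{SODA}, 2020.

\bibitem{KMW06} F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer. The price of being near-sighted. In \emph{SODA}, 2006.

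\bibitem{Mye81} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 1981.

\bibitem{PP11} C.~H. Papadimitriou and G.~Pierrakos. On optimal single-item auctions. In \emph{STOC}, 2011.

\bibitem{Ron01} A.~Ronen. On approximating optimal auctions. In \emph{EC}, 2001.

\bibitem{RS02} A.~Ronen and A.~Saberi. On the hardness of optimal auctions. In \emph{FOCS}, 2002.

\bibitem{RW16} T.~Roughgarden and J.~R. Wang. Minimizing regret with multiple reserves. In \emph{EC}, 2016.

\bibitem{RTVX11} R.~Rubinfeld, G.~Tamir, S.~Vardi, and N.~Xie. Fast local computation algorithms. In \emph{ICS}, 2011.

\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Zin03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.

\end{thebibliography}

\end{document}
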